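\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{conj}[equation]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\zo}{\zeta^{o,\mathfrak{m}}}

\title{Sum odd motivic multiple zeta values in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the linear independence, in every depth, of a large family of sum odd motivic multiple zeta values with odd entries. The family has at least $C\cdot 1.617^N$ members of weight $N$, and the motivic multiple zeta values relative to $\mu_2$ have growth rate $1.618\ldots$. As an application we prove the conjecture of Jin and Li in every depth $r$ for the weights $N\leq r+16$. We also show that their conjecture is equivalent to the motivic version of Kaneko and Tsumura's conjecture on a basis for the classical multiple zeta values, and we prove the latter up to weight $21$. Both conjectures remain open in general.
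\end{abstract}

\maketitle
\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 11M32.\\
\emph{Keywords:} Multiple zeta values, multiple $t$-values, depth filtration, mixed Tate motives.}

\section{Introduction}

For positive integers $k_1,\dots,k_r$ with $k_r\geq 2$, put
\[
\zeta^{o}(k_1,\dots,k_r)=\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\ \mathrm{odd}}}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
These numbers are the sum odd multiple zeta values, or the multiple $t$-values of Hoffman \cite{hof}. The index $(k_1,\dots,k_r)$ has weight $k_1+\cdots+k_r$ and depth $r$. It is \emph{totally odd} if all its entries are odd.

Denote by $\HH$ the algebra of motivic multiple zeta values relative to $\mu_2$, by $\HH_N$ its part of weight $N$, and by $\DD$ its depth filtration. The structure of $\HH$ was determined by Deligne \cite{del}; see also Glanois \cite{gla}. Every index, including those with $k_r=1$, has a motivic sum odd value $\zo(k_1,\dots,k_r)\in\HH$.

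For the classical multiple zeta values, cusp forms give relations among the totally odd values modulo lower depth \cite{gkz}, \cite{brd}. For sum odd values no such relation is expected. Jin and Li \cite{jl} expressed the motivic Galois action on the totally odd values of weight $N$ and depth $r$ by a square matrix $E_{N,r}$, which we recall in Section \ref{mot}. They proved that it is invertible for $r\leq 3$, and proposed the following.

\begin{conj}[Jin, Li {\cite[Conjecture 5.3]{jl}}]\label{cjl}
The matrix $E_{N,r}$ is invertible for all $N\geq r$ with $N\equiv r \pmod 2$.
\end{conj}

The conjecture says that the totally odd values of weight $N$ and depth $r$ always form a basis of $gr_r^{\DD}\HH_N$. Kaneko and Tsumura \cite[Conjecture 5.5]{kt} found a similar pattern for the classical multiple zeta values. Its motivic version is the following.

\begin{conj}[Kaneko, Tsumura]\label{ckt}
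The elements
\[
\zo(2)^m\,\zo(k_1,\dots,k_r),\qquad m,r\geq 0,\quad k_i\geq 3\ \mathrm{odd},
\]
form a basis of the algebra of classical motivic multiple zeta values.
\end{conj}

Murakami \cite{mur} proved that these elements do lie in that algebra, and Charlton, Hoffman and Sato \cite{chs} made the descent explicit. Murakami also showed that the sum odd values with entries in $\{2,3\}$ form a basis of it. Charlton \cite{cha} showed that the suitably regularized values with entries in $\{1,2\}$ form a basis of $\HH$. These two bases are obtained by Brown's $2$-adic method \cite{brm}, and they are not adapted to the depth filtration.

The proof of Jin and Li rests on the diagonal dominance of $E_{N,r}$. This property is lost in higher depth, since the Galois action has one term for each pair of adjacent entries. In this paper we show that the entries $1$ and $3$ can be dealt with uniformly, however many of them there are.

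A \emph{block} of a totally odd index is a maximal string of consecutive entries greater than $1$. We call the index \emph{good} if each of its blocks satisfies one of the following conditions:
\begin{itemize}
\item at most three entries of the block are greater than $3$;
\item all entries of the block belong to $\{3,5\}$.
\end{itemize}
Our main result is:

\begin{Thm}\label{main}
The images in $gr^{\DD}\HH$ of the elements $\zo(k_1,\dots,k_r)$, where $(k_1,\dots,k_r)$ runs through the good indices of all weights and all depths, are linearly independent over $\Q$.
\end{Thm}

Every totally odd index of depth at most three is good, so Theorem \ref{main} contains the basis theorem of \cite{jl}. It also has the following consequences.

\begin{Thm}\label{cons}
$(i)$ Let $r\geq 1$, $r\leq N\leq r+16$ and $N\equiv r\pmod 2$. Then $E_{N,r}$ is invertible, and the totally odd values $\zo(k_1,\dots,k_r)$ of weight $N$ give a basis of $gr_r^{\DD}\HH_N$.\\
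$(ii)$ Conjecture \ref{ckt} holds in the weights $N\leq 21$ and $N=23$. In particular, every real multiple zeta value of such a weight is a $\Q$-linear combination of the numbers $\zeta^o(2)^m\zeta^o(k_1,\dots,k_r)$ with $k_i\geq 3$ odd.\\
$(iii)$ There is a constant $C>0$ such that, for every $N$, the totally odd values of weight $N$ span a subspace of $\HH_N$ of dimension at least $C\cdot 1.617^N$.
\end{Thm}

For comparison, $\dim\HH_N$ is a Fibonacci number and has growth rate $1.618\ldots$.

Conjecture \ref{ckt} involves exponentially fewer indices than Conjecture \ref{cjl}. Nevertheless the two are the same problem.

\begin{Thm}\label{equiv}
For each $r\geq 1$ the following statements are equivalent.\\
$(a)$ The matrices $E_{N,s}$ are invertible for all $s\leq r$ and all $N$.\\
$(b)$ The elements $\zo(2)^m\zo(k_1,\dots,k_s)$, with $m\geq 0$, $s\leq r$ and $k_i\geq 3$ odd, are linearly independent over $\Q$.\\
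Consequently Conjecture \ref{cjl} and Conjecture \ref{ckt} are equivalent.
\end{Thm}

We do not prove either conjecture in full, not even in depth four. Remark \ref{limit} explains where the method stops.

In Section \ref{mot} we recall the motivic facts that we use and turn the problem into one about operators on words. Section \ref{noones} treats the indices without the entry $1$ by a maximum principle. In Section \ref{general} we show that entries equal to $1$ never create new relations, and we prove the three theorems.

\section{The motivic setting}\label{mot}

\subsection{The depth filtration}

The algebra $\HH$ is graded by the weight, and $\DD_0\HH=\Q$. The motivic Lie algebra of mixed Tate motives over $\mathbb{Z}[\frac12]$ is free on generators $\sigma_1,\sigma_3,\sigma_5,\dots$, which we normalize as in \cite[Section 2]{jl}. The element $\sigma_{2n+1}$ acts on $\HH$ as a derivation. It lowers the weight by $2n+1$, kills $\zo(2)=\frac34\zeta^{\mathfrak m}(2)$, and maps $\DD_r\HH$ into $\DD_{r-1}\HH$. Hence it induces a map
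\[
\partial_{2n+1}:gr_r^{\DD}\HH\longrightarrow gr_{r-1}^{\DD}\HH .
\]

We use the following two known results. The first one follows from Deligne's theorem \cite{del}; see \cite[Lemma 2.2, Proposition 2.4]{jl}.

\begin{prop}\label{inj}
For odd $N$ the space $gr_1^{\DD}\HH_N$ has dimension one. For $r\geq 2$, an element of $gr_r^{\DD}\HH$ which is killed by all the $\partial_{2n+1}$ is zero.
\end{prop}

Denote by $\HH^{(1)}\subset\HH$ the algebra of classical motivic multiple zeta values.

\begin{prop}\label{levelone}
$(i)$ \emph{(Brown \cite{brm})} There is an isomorphism of graded spaces
\[
\HH^{(1)}\cong\Q\langle f_3,f_5,\dots\rangle\otimes\Q[f_2]
\]
such that, for each $s\geq 1$, the elements killed by all products of $s$ of the $\sigma_{2n+1}$ correspond to the span of the $f_{k_1}\cdots f_{k_j}f_2^m$ with $j<s$.\\
$(ii)$ \emph{(Murakami \cite{mur})} If all $k_i\geq 2$, then $\zo(k_1,\dots,k_r)\in\HH^{(1)}$.
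\end{prop}

\subsection{The Galois action on words}

Let $T=\Q\langle y_0,y_1,y_2,\dots\rangle$, where the letter $y_n$ has weight $2n+1$. Denote by $T_{N,r}$ the span of the words of weight $N$ and length $r$. For a word $v=y_{n_1}\cdots y_{n_r}$ we write
\[
t(v)=\zo(2n_1+1,\dots,2n_r+1),
\]
and we denote by $\bar t(v)$ its image in $gr_r^{\DD}\HH$. The empty word has $t(1)=1$.

For $n\geq 1$ let $D_n$ be the derivation of $T$ given by
\begin{equation}\label{Dn}
D_n(y_a)=\sum_{p+q=n+a}\left(\binom{2n}{2q}-\binom{2n}{2p}\right)y_py_q=\sum_{q=0}^{n}\binom{2n}{2q}[y_{n+a-q},y_q].
\end{equation}
The first expression shows that $D_n(y_0)=0$. Define linear operators on $T$ by
\[
S_0w=-2y_0w+wy_0,\qquad S_nw=(2^{2n+1}-1)y_nw+D_nw\quad(n\geq 1).
\]
The calculation of Jin and Li \cite[Proposition 5.1 and its proof]{jl} then reads as follows. Formulas for arbitrary indices are given in \cite{mur} and \cite{cha}.

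\begin{prop}[Jin, Li]\label{action}
Denote by $\langle f,v\rangle$ the coefficient of the word $v$ in $f\in T$. For every non-empty word $v$ and every $n\geq 0$,
\[
2\,\partial_{2n+1}\bar t(v)=\sum_{w}\langle S_nw,v\rangle\,\bar t(w).
\]
\end{prop}

Up to transposition and a factor $\frac12$, $E_{N,r}$ is the matrix of the endomorphism $y_nw\mapsto S_nw$ of $T_{N,r}$.

We call $S_{n_1}\cdots S_{n_r}(1)$ an \emph{$S$-product}. It has the same weight and length as $y_{n_1}\cdots y_{n_r}$.

\begin{lem}\label{crit}
$(i)$ Let $\ell$ be a linear form on $T_{N,r}$. Then $\sum_v\ell(v)\bar t(v)=0$ if and only if $\ell$ vanishes on all the $S$-products in $T_{N,r}$.\\
$(ii)$ Let $N\geq r$ and $N\equiv r\pmod 2$. If the $\bar t(v)$, for the words $v\in T_{N,r}$, are linearly independent, then they form a basis of $gr_r^{\DD}\HH_N$ and $E_{N,r}$ is invertible.
\end{lem}

\noindent{\bf Proof:}
By Proposition \ref{action}, if $y_{n_1}\cdots y_{n_r}$ has weight $N$, then
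\begin{equation}\label{iter}
2^r\,\partial_{2n_r+1}\cdots\partial_{2n_1+1}\sum_v\ell(v)\bar t(v)=\ell\big(S_{n_1}\cdots S_{n_r}(1)\big).
\end{equation}
Since $S_n(1)\neq 0$, the map $\partial_{2n+1}$ is non-zero on the line $gr_1^{\DD}\HH_{2n+1}$. So by Proposition \ref{inj}, for $N\equiv r\pmod 2$ the linear forms $\partial_{2n_r+1}\cdots\partial_{2n_1+1}$ of weight $N$ have no common kernel on $gr_r^{\DD}\HH_N$. This proves $(i)$, and it gives $\dim gr_r^{\DD}\HH_N\leq\dim T_{N,r}$.

Under the hypothesis of $(ii)$ the $\bar t(v)$ are therefore a basis. By $(i)$ the $S$-products span $T_{N,r}$, so the endomorphism $y_nw\mapsto S_nw$ is surjective.
$\hfill\Box$\\

\begin{lem}\label{powers}
Let $\mathcal V$ be a set of words such that the $\bar t(v)$, $v\in\mathcal V$, are linearly independent. Then the elements $\zo(2)^mt(v)$, $m\geq 0$, $v\in\mathcal V$, are linearly independent in $\HH$.
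\end{lem}

\noindent{\bf Proof:}
Suppose that $\sum_m\zo(2)^mx_m=0$ is a non-trivial relation of weight $N$, where each $x_m$ is a combination of the $t(v)$. Let $r$ be the largest length of a word which occurs. Choose $m$ such that a word of length $r$ occurs in $x_m$, and let $\ell(v)$ be the coefficients in $x_m$ of the words of length $r$.

Apply a product $\sigma_{2n_r+1}\cdots\sigma_{2n_1+1}$ of weight $N-2m$ to the relation. It sends each $x_{m'}$ into $\DD_0\HH=\Q$, so it kills $x_{m'}$ for $m'\neq m$ by weight. Hence it kills $x_m$ too. By \eqref{iter} and Lemma \ref{crit} we get $\sum_v\ell(v)\bar t(v)=0$, which is a contradiction.
$\hfill\Box$\\

A word is \emph{positive} if it does not contain $y_0$. Let $T^+=\Q\langle y_1,y_2,\dots\rangle$, which we also view as the quotient of $T$ by the ideal generated by $y_0$. This ideal contains the image of $S_0$. For $n\geq1$ it is stable under $D_n$ and $S_n$, and we denote the induced operators on $T^+$ by $D_n^+$ and $S_n^+$. Thus $D_n^+$ is obtained by omitting the term $q=0$ from the last sum in \eqref{Dn}.

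Let $\W$ be a set of positive words which contains the empty word, and let $I_{\W}$ be the span of the positive words not in $\W$. We say that $\W$ is \emph{cyclic} if:
\begin{itemize}
\item $I_{\W}$ is a two-sided ideal of $T^+$ which is stable under all the $D_n^+$;
\item the elements $S_{n_1}^+\cdots S_{n_r}^+(1)$ span $T^+/I_{\W}$.
\end{itemize}

\section{The case without ones}\label{noones}

We call the letter $y_n$ \emph{large} if $n\geq 2$. Denote by $\W_3$ the set of positive words which either have at most three large letters, or involve only $y_1$ and $y_2$. This section is devoted to the proof of the following.

\begin{prop}\label{cyc}
The set $\W_3$ is cyclic.
\end{prop}

\subsection{The calculation of the operators}

Write $z=y_1$. The term $q=n$ of \eqref{Dn} is the inner derivation $w\mapsto wy_n-y_nw$. Separating it from the other terms, we get
\begin{equation}\label{Sn}
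S_n^+w=(2^{2n+1}-2)\,y_nw+wy_n+\Delta_nw,
\end{equation}
where $\Delta_n$ is the derivation of $T^+$ with
\[
\Delta_n(y_a)=\sum_{q=1}^{n-1}\binom{2n}{2q}[y_{n+a-q},y_q].
\]
In particular $\Delta_1=0$, and for a word $w$ of any length
\begin{equation}\label{S1}
S_1^+w=6zw+wz.
\end{equation}

Now let $n\geq 2$. We put
\[
\lambda=\binom{2n}{2},\qquad B=\sum_{q=2}^{n-1}\binom{2n}{2q},\qquad c=2^{2n+1}-2,
\]
and omit $n$ from the notation. Since $\sum_{q=0}^n\binom{2n}{2q}=2^{2n-1}$, we have
\begin{equation}\label{cB}
c=4B+4\lambda+6.
\end{equation}
By the \emph{mass} of an element of $T^+$ we mean the sum of the absolute values of its coefficients. For $a\geq 1$ we have
\begin{equation}\label{large}
\Delta_n(y_a)=\lambda(y_{n+a-1}z-zy_{n+a-1})+u_a,\qquad u_a=\sum_{q=2}^{n-1}\binom{2n}{2q}[y_{n+a-q},y_q].
\end{equation}
Every word of $u_a$ consists of two large letters, and $u_a$ has mass at most $2B$. On a power of $z$ the first term of \eqref{large} telescopes:
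\begin{equation}\label{run}
\Delta_n(z^g)=\lambda(y_nz^g-z^gy_n)+\sum_{i=0}^{g-1}z^iu_1z^{g-1-i}.
\end{equation}

There is cancellation in $u_1$, and we need to use it. Denote the mass of $u_1$ by $\mu$.

\begin{lem}\label{mu}
We have $u_1=0$ for $n=2,3$, and $\lambda+\mu\leq c/4$ for all $n\geq 2$.
\end{lem}

\noindent{\bf Proof:}
Put $b_q=\binom{2n}{2q}$. Since $b_{n+1-q}=b_{q-1}$, we have
\[
u_1=\sum_{q=2}^{n-1}(b_q-b_{q-1})\,y_{n+1-q}y_q .
\]
The sequence $b_1,\dots,b_{n-1}$ is unimodal, and it begins and ends with $\lambda$. If $\beta$ is its maximum, then $\mu=2(\beta-\lambda)$. For $n=2,3,4$ the triple $(\lambda,\mu,c)$ is $(6,0,30)$, $(15,0,126)$, $(28,84,510)$ respectively. For $n\geq 5$ we have $\beta\leq\binom{2n}{n}\leq 4^{n-1}$, so $\lambda+\mu\leq 2^{2n-1}-\lambda\leq c/4$.
$\hfill\Box$\\

\subsection{A maximum principle}

A positive word lies outside $\W_3$ exactly when it has at least four large letters and contains some $y_a$ with $a\geq 3$. Multiplication by a letter preserves this property. So does $D_n^+$, because it replaces a letter $y_a$ by two letters of which one has subscript at least $a$. Thus $I_{\W_3}$ is an ideal which is stable under the $D_n^+$.

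By induction on the length, Proposition \ref{cyc} now follows from the next lemma.

\begin{lem}\label{max}
Let $\ell$ be a linear form on the part of $T^+$ of weight $N$ and length $r\geq 1$. Suppose that $\ell$ vanishes on $I_{\W_3}$ and on the images of all the $S_n^+$. Then $\ell=0$.
\end{lem}

\noindent{\bf Proof:}
By \eqref{S1} we have $\ell(z^r)=0$ if $N=3r$, and in general
\begin{equation}\label{damp}
\ell(z^gw)=(-6)^{-g}\,\ell(wz^g).
\end{equation}

We first show that $\ell$ vanishes on the words with at most three large letters. Suppose not. Let $M_j$ be the maximum of $|\ell(v)|$ over the words with exactly $j$ large letters, and put $M_j=0$ if there is no such word. Scale $\ell$ so that $\max(M_1,M_2,M_3)=1$. By \eqref{damp}, to bound $M_j$ it suffices to consider words $v=y_nw$ with $n\geq 2$. For these \eqref{Sn} gives
\begin{equation}\label{eq}
c\,\ell(v)=-\ell(wy_n+\Delta_nw).
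\end{equation}

We expand $\Delta_nw$ by applying \eqref{large} to each large letter of $w$ and \eqref{run} to each maximal power of $z$. We make three observations.
\begin{itemize}
\item If $w$ begins with $z^g$, $g\geq 1$, then the term $\lambda y_nz^g$ of \eqref{run} contributes $\lambda v$. We move it to the left side of \eqref{eq}.
\item Let $z^h$, $h\geq 0$, be the maximal power of $z$ at the end of $w$. The term $wy_n$ combines with the first term of \eqref{run}, and together they replace $z^h$ by $\lambda y_nz^h-(\lambda-1)z^hy_n$.
\item If $v$ has three large letters, then the terms which involve $u_1$ can be ignored. Indeed $u_1=0$ unless $n\geq4$, and then each word $y_py_q$ of $u_1$ has $p+q\geq 5$. So these terms lie in $I_{\W_3}$.
\end{itemize}
All the words that remain have at most three large letters.

\smallskip
\noindent\emph{Step 1: three large letters, the first two not adjacent.}
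Let $v=y_nz^gy_az^iy_bz^h$ with $n,a,b\geq 2$ and $g\geq 1$. Every remaining word on the right side of \eqref{eq} begins with $z^g$. The power $z^g$ contributes mass $\lambda$. Each of $y_a$ and $y_b$ contributes at most $2B+2\lambda$, and each of $z^i$ and $z^h$ at most $2\lambda$. By \eqref{damp} and \eqref{cB},
\begin{equation}\label{step1}
|\ell(y_nz^gy_az^iy_bz^h)|\leq 6^{-g}\,\frac{4B+9\lambda}{4B+5\lambda+6}\leq 2\cdot 6^{-g}\leq\frac13 .
\end{equation}

\smallskip
\noindent\emph{Step 2: one large letter.}
Let $v=y_nz^g$. If $g=0$, then \eqref{eq} says that $(c+1)\ell(v)=0$. If $g\geq1$, then \eqref{damp} and Lemma \ref{mu} give
\begin{equation}\label{step2}
(c+\lambda)|\ell(v)|\leq\frac{\lambda}{6}+\mu\sum_{i\geq 0}6^{-i}\leq\frac65(\lambda+\mu)\leq\frac{3c}{10}.
\end{equation}
Hence $M_1\leq\frac{3}{10}$.

\smallskip
\noindent\emph{Step 3: two large letters.}
Let $v=y_nz^gy_az^h$ with $n,a\geq 2$. The terms which come from $y_a$ and $z^h$ add up to $z^gX$, where
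\[
X=\Delta_n(y_a)z^h+y_a\big(\lambda y_nz^h-(\lambda-1)z^hy_n\big)+\sum_{i=0}^{h-1}y_az^iu_1z^{h-1-i}.
\]
We use \eqref{step1} for the terms with $i\geq 1$ in the last sum. This gives
\[
\begin{split}
|\ell(Xz^g)|&\leq 2\lambda M_1+2BM_2+2\lambda M_2+\mu\Big(1+2\sum_{i\geq 1}6^{-i}\Big)\\
&\leq\frac c2M_2+\frac75(\lambda+\mu)\leq c\Big(\frac{M_2}{2}+\frac{7}{20}\Big).
\end{split}
\]
If $g=0$, we obtain $|\ell(v)|\leq\frac{M_2}{2}+\frac7{20}$. If $g\geq 1$, the terms which come from $z^g$ are bounded as in \eqref{step2}, and we obtain
\[
|\ell(v)|\leq\frac3{10}+\frac16\Big(\frac{M_2}{2}+\frac{7}{20}\Big).
\]
Since $M_2\leq 1$, the last bound is less than $\frac12$. The two cases together show that $M_2\leq\frac7{10}$. Substituting this into the last bound, we have
\begin{equation}\label{step3}
M_2\leq\frac{7}{10},\qquad |\ell(y_nz^gy_az^h)|\leq\frac5{12}\quad(g\geq 1).
\end{equation}

\smallskip
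\noindent\emph{Step 4: three large letters, the first two adjacent.}
Let $v=y_ny_az^gy_bz^h$ with $n,a,b\geq 2$. The terms $u_a$ and $u_b$ contribute at most $4B$ to the absolute value of the right side of \eqref{eq}. The other terms have coefficients of absolute value at most $\lambda$. The table lists their words, together with the bounds for $|\ell|$ given by \eqref{damp}, \eqref{step1} and \eqref{step3}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
\text{source}&\text{word}&g=0&g\geq 1\\ \hline
y_a& y_{n+a-1}z^{g+1}y_bz^h&5/12&5/12\\
y_a& zy_{n+a-1}z^{g}y_bz^h&7/60&7/60\\
z^g& y_ay_nz^gy_bz^h&\text{absent}&1\\
z^g& y_az^gy_ny_bz^h&\text{absent}&1/3\\
y_b& y_az^gy_{n+b-1}z^{h+1}&7/10&5/12\\
y_b& y_az^{g+1}y_{n+b-1}z^{h}&5/12&5/12\\
z^h& y_az^gy_by_nz^h&1&1/3\\
z^h& y_az^gy_bz^hy_n&1&1/3\\ \hline
&\text{sum}&73/20&101/30
\end{array}
\]
Both sums are less than $4$. Therefore $c\,|\ell(v)|\leq 4B+4\lambda<c$.

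\smallskip
The four steps show that $M_1$, $M_2$ and $M_3$ are all less than $1$, a contradiction. So $\ell$ vanishes on every word with at most three large letters. As it also vanishes on $I_{\W_3}$, it is supported on the words in $y_1$ and $y_2$.

Let $w$ be a word in $y_1$ and $y_2$. We have $\Delta_2(y_1)=6[y_2,y_1]$ and $\Delta_2(y_2)=6[y_3,y_1]$, so $\Delta_2w\equiv 6[y_2,w]$ modulo words which contain $y_3$. The operators $S_1^+$ and $S_2^+$ thus give
\[
6\,\ell(y_1w)=-\ell(wy_1),\qquad 36\,\ell(y_2w)=5\,\ell(wy_2).
\]
It follows that $\max_v|\ell(v)|\leq\frac16\max_v|\ell(v)|$, and so $\ell=0$.
$\hfill\Box$\\

\section{The general case}\label{general}

\subsection{Inserting ones}

For a set $\W$ of positive words, denote by $\W^0$ the set of all the words
\[
w_0\,y_0\,w_1\,y_0\cdots y_0\,w_m,\qquad m\geq 0,\quad w_i\in\W.
\]
We filter $T$ by the number of letters $y_0$. Filtering by the number of entries of a given kind is an idea of Brown \cite{brm}, which is applied to sum odd values in \cite{mur} and \cite{cha}.

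\begin{prop}\label{ones}
If $\W$ is cyclic, then the elements $\bar t(v)$, $v\in\W^0$, are linearly independent.
\end{prop}

\noindent{\bf Proof:}
We identify the span of the words with exactly $m$ letters $y_0$ with $(T^+)^{\otimes(m+1)}$, and write $(w_0,\dots,w_m)$ for $w_0y_0\cdots y_0w_m$. Recall that $D_n(y_0)=0$. So for $n\geq 1$ the operator $S_n$ is the sum of
\[
\overline S_n(w_0,\dots,w_m)=(S_n^+w_0,w_1,\dots,w_m)+\sum_{i=1}^m(w_0,\dots,D_n^+w_i,\dots,w_m)
\]
and of an operator which increases $m$ by one. We put $\overline S_0=S_0$, that is,
\[
\overline S_0(w_1,\dots,w_m)=-2(1,w_1,\dots,w_m)+(w_1,\dots,w_m,1).
\]
Let $Q=T^+/I_{\W}$. Since $I_{\W}$ is an ideal stable under the $D_n^+$, all the $\overline S_n$ act on $\bigoplus_{m\geq0}Q^{\otimes(m+1)}$.

We claim that the elements $\overline S_{n_1}\cdots\overline S_{n_r}(1)$ span this space. By induction on the length, it suffices to show that each element of positive length lies in the sum of the images of the $\overline S_n$. For $m=0$ this holds because $\W$ is cyclic. For $m\geq 1$ we must show that
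\[
K=Q^{\otimes(m+1)}\Big/\Big(\overline S_0Q^{\otimes m}+\sum_{n\geq 1}\overline S_nQ^{\otimes(m+1)}\Big)
\]
is zero. For $0\leq j\leq m$, let $K_j\subseteq K$ be spanned by the classes of the $(w_0,\dots,w_m)$ whose last $j$ components are equal to $1$. Then $K_0=K$.

If $w_0$ has positive length, then in $Q$ it is a sum of elements $S_n^+w$ with $w$ shorter than $w_0$. In $K$ we have
\[
(S_n^+w,w_1,\dots,w_m)=-\sum_{i=1}^m(w,w_1,\dots,D_n^+w_i,\dots,w_m).
\]
Because $D_n^+(1)=0$, a component $w_i=1$ stays equal to $1$ in every non-zero term on the right. By induction on the length of $w_0$, the space $K_j$ is spanned by the classes $(1,w_1,\dots,w_m)$ whose last $j$ components are $1$. For $j<m$, the operator $\overline S_0$ gives
\[
(1,w_1,\dots,w_m)=\tfrac12(w_1,\dots,w_m,1)\in K_{j+1}.
\]
Hence $K=K_0=\cdots=K_m$. Finally $K_m$ is spanned by the class of $y_0^m=-\overline S_0(y_0^{m-1})$, which is zero. This proves the claim.

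Now suppose that $\sum_v\ell(v)\bar t(v)=0$, where $\ell$ is a non-zero linear form on $T_{N,r}$ supported on $\W^0$. Let $m$ be the largest number of letters $y_0$ in a word of its support. The restriction of $\ell$ to the words with $m$ letters $y_0$ is a non-zero linear form $\ell_m$ on the corresponding part of $Q^{\otimes(m+1)}$.

If exactly $m$ of the numbers $n_1,\dots,n_r$ are zero, then $S_{n_1}\cdots S_{n_r}(1)$ and $\overline S_{n_1}\cdots\overline S_{n_r}(1)$ differ by words with more than $m$ letters $y_0$. By Lemma \ref{crit},
\[
\ell_m\big(\overline S_{n_1}\cdots\overline S_{n_r}(1)\big)=\ell\big(S_{n_1}\cdots S_{n_r}(1)\big)=0 .
\]
The claim gives $\ell_m=0$, a contradiction.
$\hfill\Box$\\

\subsection{Proofs of the theorems}\mbox{}\\

\noindent{\bf Proof of Theorem \ref{main}:}
The good indices correspond to the words of $\W_3^0$. Apply Proposition \ref{cyc} and Proposition \ref{ones}.
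$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{cons}:}
A totally odd index which is not good has four entries which are at least $5,5,5,7$ respectively.

$(i)$ For such an index $N-r=\sum_i(k_i-1)\geq 18$. So for $N\leq r+16$ all totally odd indices are good, and the statement follows from Theorem \ref{main} and Lemma \ref{crit}.

$(ii)$ An index with odd entries $\geq 3$ which is not good has weight $22$ or weight at least $24$. If $N\leq 21$ or $N=23$, then all the indices which occur in Conjecture \ref{ckt} in weight $N$ are therefore good. The corresponding elements are linearly independent by Theorem \ref{main} and Lemma \ref{powers}. By Proposition \ref{levelone} they lie in $\HH_N^{(1)}$, and their number is $\dim\HH_N^{(1)}$. The statement on real numbers follows by applying the period map.

$(iii)$ The positive words with at most three large letters are counted, according to the weight, by
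\[
G(x)=\frac{1+q+q^2+q^3}{1-x^3},\qquad q=\frac{x^5}{(1-x^2)(1-x^3)}.
\]
So the number of good indices of weight $N$ is at least the coefficient $a_N$ of $x^N$ in $1/(1-xG(x))$. At $x_0=1/1.617$ we have $x_0G(x_0)=1.0009\ldots>1$.

Write $xG(x)=\sum_{j\geq1}g_jx^j$ and choose $J$ with $\sum_{j\leq J}g_jx_0^j\geq 1$. All the $a_N$ are positive because $g_1=1$, and $a_N\geq\sum_{j\leq J}g_ja_{N-j}$ for $N\geq J$. By induction $a_Nx_0^N\geq\min_{0\leq i<J}a_ix_0^i>0$ for all $N$. Theorem \ref{main} completes the proof.
$\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{equiv}:}
Let $\W$ be the set of all positive words of length at most $r$. Then $I_{\W}$ is an ideal which is stable under the $D_n^+$.

Assume $(a)$. By induction on $s$, the $S$-products span $T_{N,s}$ for all $s\leq r$ and all $N$. Lemma \ref{crit} and Lemma \ref{powers} now give $(b)$.

Assume $(b)$. We show that $\W$ is cyclic. If it is not, then for some $N$ and some $1\leq s\leq r$ there is a non-zero linear form $\ell$ on the positive words of weight $N$ and length $s$ which kills all the $S^+_{n_1}\cdots S^+_{n_s}(1)$. Extend it by zero to the words which contain $y_0$. Then it kills all the $S$-products. By Lemma \ref{crit} and Proposition \ref{levelone}$(ii)$,
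\[
x=\sum_v\ell(v)t(v)\in\DD_{s-1}\HH\cap\HH_N^{(1)}.
\]

Let $L\subseteq\HH_N^{(1)}$ be the subspace killed by all products of $s$ of the $\sigma_{2n+1}$. It contains $x$. It also contains the elements $\zo(2)^mt(w)$ of weight $N$, where $w$ is positive of length less than $s$. These elements are independent by $(b)$, and their number is $\dim L$ by Proposition \ref{levelone}$(i)$. So $x$ is a linear combination of them, which contradicts $(b)$.

Thus $\W$ is cyclic. Every word of length at most $r$ belongs to $\W^0$, so $(a)$ follows from Proposition \ref{ones} and Lemma \ref{crit}.

By Proposition \ref{levelone}, Conjecture \ref{ckt} holds if and only if $(b)$ holds for all $r$. This gives the last assertion.
$\hfill\Box$\\

\begin{rem}\label{limit}
In \eqref{eq} each large letter of $w$ can contribute mass $2B$, which is close to $c/2$ when $n$ is large. The proof of Lemma \ref{max} can absorb two such contributions but not three. For this reason it does not extend to four large letters. The first indices that we do not cover are the permutations of $(5,5,5,7)$, in weight $22$.

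Proposition \ref{ones} has no such limitation. If the two conjectures fail, then the smallest depth in which they fail already has a relation among values whose entries are all at least $3$.
\end{rem}

\end{document}
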